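# Provable predictability of plastic deformation in layered dislocation systems

Claude

*Autonomous unpublished manuscript*

Machine learning models trained on dislocation dynamics simulations predict only part of the sample-to-sample variation of stress-strain curves. Their weak performance at intermediate strains has been attributed to a fundamental limit set by avalanches. Here we solve the prediction problem for the same two-dimensional equations of motion, with the dislocations occupying $n$ equally spaced, weakly coupled glide planes of random sign. We derive a formula for the entire stress-strain curve of each sample from two descriptors of its relaxed state. The formula needs no training, and we prove that its score obeys $1-S=O(n^{-1/6})$, including in the avalanche regime. At large strain one conserved number suffices, whereas any fixed set of Fourier modes of the Burgers vector profile leaves a finite error. Omitting the sign of one descriptor produces a predictability minimum at intermediate strain. The case of randomly spaced glide planes remains open.

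A forecast can fail because the dynamics destroys the relevant information, or because the forecaster measures the wrong variables. The two causes are hard to separate in micron-scale crystals, which deform through strain bursts and whose strength varies between nominally identical samples [1].

Salmenjoki, Alava and Laurson [2] approached this question by training regression models on two-dimensional discrete dislocation dynamics (DDD) simulations. For 400 dislocations at strain 0.1 they obtained scores of 0.44 without pre-deformation and 0.69 with it. The score had a minimum near the onset of avalanches and was highest in the largest systems. Their best single descriptor was the lowest Fourier mode, across the glide planes, of the density of geometrically necessary dislocations (GND), which glide conserves. Later studies treated pileups in a pinning landscape, with correlation coefficients up to 0.89 for the flow stress [3], as well as finite strain rates [4] and interface depinning [5]. The first plastic event of a one-dimensional model has been predicted by stability analysis [6]. To our knowledge, no predictor has been proved to approach a perfect score through a whole sequence of dislocation avalanches.

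Here we construct such a predictor. We keep the stress kernel, overdamped glide, periodic boundaries and quasistatic stress control of ref. [2], but place the dislocations on equally spaced planes. The result is therefore a theorem for a layered ensemble, and not a new score on the data of ref. [2].

## Results

**Layered dislocation systems.** Consider an even number $n$ of glide planes $y=ih$. Plane $i$ carries $m$ edge dislocations of sign $s_i=\pm1$ at positions $x_i,x_i+W,\dots$, with $\sum_i s_i=0$. The periodic cell measures $mW\times nh$. It is square if $m=nh/W$, and holds one dislocation per plane if $m=1$. Even spacing within a plane is preserved by symmetry, and our results do not depend on $m$. We use the units of ref. [2] and take $h>2$, so that no annihilation occurs. We assume weak coupling,

$$H=2\pi h/W\ge16\ln n .$$

The stress scale is $K=(2\pi/W)(H-1)e^{-H}$. For stress $\sigma$ and plastic strain $\varepsilon$, define

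$$\omega=\sigma/K,\quad \gamma=2\pi nh\,\varepsilon,\quad \psi_i=\frac{2\pi x_i}{W}+\frac{\pi(1-s_i)}2,\quad \theta_i=\psi_i-\psi_{i+1}.$$

We call $\theta_i$ the angle of link $i$. Time is measured in units of $W/2\pi K$.

The sample is first relaxed at zero stress. Then $\omega$ is raised at a rate of at most $n^{-17}$, and is held fixed whenever $\sum_i|\dot\psi_i|>1/n$. This is a velocity-threshold protocol as in ref. [7]. Any such loading history is allowed, continued until the strain of interest is reached. The stress $\sigma(\varepsilon)$ is recorded when the strain first reaches $\varepsilon$.

**A predictor without training.** Our first descriptor is the cumulative Burgers vector

$$B_i=s_1+\dots+s_i ,$$

which is the conserved GND profile integrated across the planes. Let $B^+$ and $B^-$ be its maximum and minimum, and let $R=B^+-B^-$. Let $k$ be the number of indices at which either extreme is attained.

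The second descriptor is the tilt $\alpha$, the mean of the relaxed link angles taken in $(-\pi,\pi]$. We call a relaxed state *regular* if every angle is within $n^{-13}$ of $\alpha$ and $\cos\alpha\ge1/10$. Independent uniform offsets $x_i$ relax to a regular state except with probability $O(e^{-cn})$ (Methods). For irregular states we set $\alpha=0$ in the predictor.

For $0\le\omega\le2/R$ and $c\in[\omega B^+-1,\ \omega B^-+1]$, put

$$\Theta_i(c)=\arcsin(\omega B_i-c),\qquad M(c)=\sum_i\Theta_i(c).$$

Let $\hat c$ minimize $|M(c)-n\alpha|$ on this interval, and put $P=n\alpha-M(\hat c)$. Take $B^*=B^+$ if $P\ge0$ and $B^*=B^-$ otherwise. The predicted strain is

$$\hat\gamma(\omega)=\sum_i(B_i-B^*)\,\big[\Theta_i(\hat c)-\alpha\big].\tag{1}$$

This function is continuous and strictly increasing. Its inverse defines the predicted stress $\hat\sigma(\varepsilon)$, which we continue to larger strains by the plateau

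$$\sigma_\infty=2K/R.\tag{2}$$

The curve has three stages. While $P=0$, the rows are displaced smoothly. Once $P\ne0$, links at one extreme of $B$ slip repeatedly by $2\pi$, and the sample hardens through bursts. Finally the stress saturates at $\sigma_\infty$.

**Deformation predictability.** Throughout, $n$ is sufficiently large and $C,C_1$ are absolute constants, as is $c>0$ when it appears in an estimate.

**Theorem 1.** *Take any signs with zero sum and any regular initial state. Put $\delta=C_1k^{2/3}R^{-1/6}$. At every time at which $\omega R\le2-\delta$,*

$$|\gamma-\hat\gamma(\omega)|\le CkR.\tag{3}$$

*Moreover,*

$$\sup_{\varepsilon>0}|\sigma(\varepsilon)-\hat\sigma(\varepsilon)|\le C\delta\,\sigma_\infty.\tag{4}$$

For comparison, moving the slab between the two extremes of $B$ by one period changes $\gamma$ by $2\pi R$. For random signs, $k$ is of order one and the strains in Eq. (1) are of order $nR$.

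We use the score of ref. [2] in its ensemble form,

$$S=1-\frac{\langle(\sigma-\hat\sigma)^2\rangle}{\operatorname{Var}\sigma},$$

and the scaled variables $\tau=\sqrt n\,\omega$ and $e=\gamma/n^{3/2}$.

**Theorem 2.** *Let the signs be uniformly random with zero sum, and let the offsets before relaxation be independent and uniform. For each $e_0>0$, the predictor (1)–(2) satisfies*

$$1-S(e)\le C(e_0)\,n^{-1/6}\qquad\text{for all }e\ge e_0 .$$

Large systems are thus almost perfectly predictable in all three stages. This is not because the samples become alike. The proof shows that the variance of $\tau$ stays bounded away from zero.

**Avalanches and the predictability minimum.** In the hardening stage the number of slips is $|P|/2\pi+O(k)$, which is of order $n$. Theorem 2 therefore shows that intense burst activity need not limit the score. A minimum of $S$ can instead result from an incomplete choice of descriptors.

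The mirror operation $x_i\to-x_i$, with signs unchanged, exchanges forward and reverse loading. Write the stress as the sum of its even and odd parts under this operation. In a mirror-symmetric ensemble, the odd part is orthogonal to every function of mirror-invariant descriptors. Such descriptors therefore obey

$$S\le S_{\rm even}=\tfrac12(1+\kappa),\tag{5}$$

where $\kappa$ is the correlation coefficient between the forward and reverse stress magnitudes at equal strain magnitude. Equation (5) holds for any cell, including the ensemble of ref. [2].

In the layered system, mirroring preserves $B$ and reverses $\alpha$. As $n\to\infty$, $B/\sqrt n$ converges to a Brownian bridge $\beta$ on $[0,1]$, and the sums in Eq. (1) become integrals.

**Proposition 3.** *For these limit curves, let $\alpha=\pm a$ with equal probability, independently of $\beta$, where $a>0$ and $\cos a>1/10$. Then $S_{\rm even}(e)\to1$ as $e\to0$ and as $e\to\infty$, but $S_{\rm even}(e)<1$ at some intermediate strains.*

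The initial modulus is even in $\alpha$ and the plateau is independent of $\alpha$, but the avalanche stage depends on its sign. Supplying that one bit removes the minimum.

**Size effect and descriptor significance.** The flow stress scales as

$$\sqrt n\,\sigma_\infty/K\ \to\ 2/V,\qquad V=\max\beta-\min\beta .$$

The moments of $V$ are $\langle V^s\rangle=2(\pi/2)^{s/2}\xi(s)$, with $\xi$ the Riemann xi function [8]. Hence $\langle V^{-1}\rangle=\sqrt{2\pi}/3$ and $\langle V^{-2}\rangle=6\zeta(3)/\pi^2$. The relative scatter of the flow stress tends to

$$\sqrt{27\zeta(3)/\pi^3-1}\approx0.216,$$

and the single conserved number $R$ accounts for all of it.

The Fourier modes of the GND profile converge to $f_l=\int_0^1e^{-2\pi ilv}\,d\beta(v)$. For $l\ge1$ these are independent standard complex Gaussians. By Eq. (1) and Parseval's identity, the initial compliance $de/d\tau$ equals $U^2/\cos\alpha$, where

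$$U^2=\int\beta^2-\Big(\int\beta\Big)^2=\sum_{l\ge1}\frac{|f_l|^2}{2\pi^2l^2}.$$

The lowest mode carries a fraction $90/\pi^4\approx92\%$ of the variance of $U^2$. This is consistent with its prominence in ref. [2].

However, no fixed set $f_1,\dots,f_L$ determines the flow stress. Integration by parts gives

$$V\ge\frac{|f_{L+1}|}{\pi(L+1)},$$

and $f_{L+1}$ is unbounded and independent of the first $L$ modes. Thus $2/V$ has positive conditional variance given those modes. In the limit, every predictor built on them has a plateau score strictly below one, while $R$ achieves one.

## Discussion

We have obtained an explicit, sample-specific stress-strain curve for a family of DDD systems and proved that its score tends to one. The family displays the qualitative effects reported in ref. [2]: high predictability of large systems, a leading role for the conserved GND profile, and a minimum at intermediate strain. Here that minimum is removable.

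Several ingredients have precedents. Zhu, Niu and Xiang [9] derived flow stresses for periodic dislocation arrays on two slip planes. Our leading-order equations are those of a Kuramoto ring. For oscillator chains and rings, the relation between locked states and partial sums, and hence Brownian bridges, is known [10–12]. The upper bound underlying Eq. (2) is that telescoping argument. Uniformly tilted states are the twisted states of ref. [13], and our bottleneck estimates are related to the invariance of $|\theta_i|<\pi/2$ at zero load used in ref. [14]. Related chains have been used to derive rate-independent plasticity [15] and to study successive transitions in lattice diffusion [16]. The new step is to control which state the driven system reaches after every slip. This yields the full curve, shows that the ceiling is asymptotically attained, and gives the score.

The limitations are substantial. The planes must be equally spaced and weakly coupled, and the bursts are individual slips rather than scale-free avalanches. For $m>1$ we have not examined perturbations of the even spacing within a plane. The exponents are not optimized, and the bounds are asymptotic. We have not proved that $S\to1$ for the fully random square ensemble of ref. [2]. Two tests in that ensemble suggest themselves: adding $1/R$, computed after sorting the dislocations by height, to the descriptors, and measuring $\kappa(\varepsilon)$ by loading each sample in both directions.

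## Methods

**Equations of motion.** Each dislocation obeys

$$\dot x_a=s_a\Big[\sigma+\sum_{b\ne a}s_b\,\sigma_d(\mathbf r_a-\mathbf r_b)\Big],\qquad \sigma_d=\frac{x(x^2-y^2)}{(x^2+y^2)^2},$$

with periodic images summed first along $x$. Since $\sigma_d=(1+y\partial_y)\,x/(x^2+y^2)$, the standard cotangent sum gives

$$\sum_j\sigma_d(x+jW,y)=\frac{2\pi}W\sum_{q\ge1}(1-qY)e^{-qY}\sin\frac{2\pi qx}W,\qquad Y=\frac{2\pi|y|}W>0.$$

A row exerts no force on itself. Separating the first harmonic of the two adjacent rows gives, exactly,

$$\dot\psi_i=\omega s_i-\sin\theta_i+\sin\theta_{i-1}+r_i(\psi).\tag{6}$$

The remainder contains the harmonics $q$ of rows at distance $jh$ with $l=jq\ge2$. Each has amplitude at most $2le^{-(l-1)H}$, and there are at most $l$ pairs $(j,q)$ for each $l$. Consequently

$$|r_i|,\ \ \sum_j|\partial_jr_i|\ \le\ 8\sum_{l\ge2}l^3e^{-(l-1)H}\le70e^{-H}\le\eta:=n^{-15}.$$

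At zero stress, Eq. (6) is the gradient flow of an analytic periodic energy $E=-\sum_i\cos\theta_i+E_r$, with $|E_r|\le n\eta$.

Write $\nabla$ and $\Delta$ for the difference operator and Laplacian on the ring, and $\|\cdot\|$ for the Euclidean norm. With $g_i=\sin\theta_i-\omega B_i$,

$$\dot\theta_i=\Delta g_i+z_i,\qquad|z_i|\le2\eta.\tag{7}$$

We follow the angles continuously from their relaxed values, so that $\sum_i\theta_i=n\alpha$ at all times. The strain is $\varepsilon=\sum_is_i[x_i-x_i(0)]/(nhW)$. Summation by parts gives, for any constant $A$,

$$\gamma=\sum_i(B_i-A)\,[\theta_i-\theta_i(0)].\tag{8}$$

Summing Eq. (6) over the planes from a minimum to a maximum of $B$ gives $\sum_i|\dot\psi_i|\ge\omega R-2-n\eta$. The loading protocol therefore enforces

$$\omega R\le2+2/n.\tag{9}$$

**Relaxed states.** Bounded trajectories of analytic gradient flows converge to critical points [17]. The initial conditions converging to a critical point with a negative Hessian eigenvalue form a null set (ref. [18], applied to the time-one map). So the relaxed state almost surely has a non-negative Hessian.

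For uniform offsets, $\sum\cos\theta_i$ has mean $0$ and $\sum(\sin\theta_i-\sin\theta_{i-1})^2$ has mean $n$. By the bounded differences inequality, except with probability $O(e^{-cn})$ we initially have

$$\sum\cos\theta_i\ge-0.01n,\qquad\|\dot\psi\|^2\ge0.95n .$$

The Hessian has norm at most $4+\eta$, so $\|\dot\psi\|^2$ decays no faster than $\exp[-2(4+\eta)t]$. The energy thus falls by at least $0.95n/(8+2\eta)$, and the final state has $\sum\cos\theta_i\ge0.105n$.

In equilibrium, all $\sin\theta_i$ agree to within $n\eta$. Hence $|\cos\theta_i|\ge0.104$ for every $i$. Suppose some $\cos\theta_j<0$. Vary $\theta_j$ by $1$ and every other angle by $-1/(n-1)$. The second variation of $E$ is then at most $-0.104+1/(n-1)+n\eta<0$, which is excluded. All cosines are therefore positive, and the angles agree to $O(n\eta)$ modulo $2\pi$. The state is regular.

**Slope of the predicted curve.** As $\omega$ grows, the largest attainable value of $M$ decreases and the smallest increases. So $P=0$ on an initial interval of $\omega$, and $P$ has a fixed sign afterwards. On the initial interval, $\sum_i d\Theta_i/d\omega=0$. Afterwards, $d\hat c/d\omega=B^*$. In both cases

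$$\frac{d\hat\gamma}{d\omega}=\sum_i\frac{(B_i-d\hat c/d\omega)^2}{\cos\Theta_i(\hat c)}\ \ge\ \sum_i(B_i-\bar B)^2\ \ge\ \frac{R^3}{12}.\tag{10}$$

Here $\bar B$ is the mean of $B$, and terms with zero numerator are omitted. The last inequality holds because $B$ visits $R+1$ consecutive integers.

We also use two elementary facts. First, $|\arcsin v-\arcsin v'|\le3|v-v'|^{1/2}$. Second, because the profiles are ordered in $c$,

$$\sum_i|\Theta_i(c)-\Theta_i(c')|=|M(c)-M(c')|.\tag{11}$$

**Loading before the first slip.** Let $t_*$ be the first time at which some $|\theta_i|=\pi/2-1/n$. Until then, $\cos\theta_i\ge1/(2n)$ and

$$\dot g_i=\cos\theta_i\,(\Delta g_i+z_i)-\dot\omega B_i .$$

It follows that

$$\frac d{dt}\|\nabla g\|^2\le-\frac1n\|\Delta g\|^2+6n^{-29/2}\|\Delta g\|.$$

On the ring, $\|\Delta g\|\ge4\|\nabla g\|/n$, and initially $\|\nabla g\|\le\sqrt n\,\eta$. Hence $\|\nabla g\|\le2n^{-25/2}$, and

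$$\max g-\min g\le2n^{-12}\qquad(t\le t_*).\tag{12}$$

Taking $c=-g_1$ gives $\theta_i=\Theta_i(c)+O(n^{-11})$ and $M(c)=n\alpha+O(n^{-10})$. By the definition of $\hat c$ and Eqs. (8) and (11), $|\gamma-\hat\gamma|=O(Rn^{-10})$. This proves Eq. (3) up to $t_*$.

**Loading through the avalanches.** Assume $\delta<2$, and consider times $t\ge t_*$ with $\omega R\le2-\delta$. Reversing all $s_i$ and $\psi_i$ if necessary, we may suppose that the angle reached at $t_*$ is positive. Define

$$J=\{j:B_j=B^+\},\qquad \Theta_i^+=\arcsin[1-\omega(B^+-B_i)],\qquad u_i=\sin\Theta_i^+-\sin\theta_i .$$

Equation (7) becomes $\dot\theta=-\Delta u+z$.

At $t_*$, the link defining $t_*$ has $u\le1/(2n^2)$, while links in $J$ have $u\ge1/(3n^2)$. By Eq. (12),

$$0<u_i(t_*)\le n^{-2}\quad\text{for all }i.\tag{13}$$

Some link has $\sin\theta_i\le\sin|\alpha|<0.995$. Hence $\omega R\ge1/300$ from $t_*$ onwards.

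For $j\in J$, let $p_j$ count how many of the values $\pi/2,5\pi/2,\dots$ the angle $\theta_j$ has reached so far. We call each increase of $p_j$ a slip. Put $p_i=0$ outside $J$, and define the lags

$$d_i=\Theta_i^++2\pi p_i-\theta_i,\qquad d=\sum_id_i .$$

For $j\in J$, the lag is positive and jumps from $0$ to $2\pi$ at a slip.

Let $t_1$ be the first time at which either $\theta_i=-\pi/2$ for some $i\notin J$, or $d_j=3\pi$ for some $j\in J$. Steps 1–4 hold up to $t_1$, with constants independent of $C_1$. Step 5 shows that $t_1$ is never reached.

*Step 1: only links in $J$ can slip.* On an arc of length $\ell$ between cyclically consecutive members of $J$, put $w=n^{-14}v(\ell-v)$, where $v$ is the position along the arc. Then $w=0$ on $J$, $\Delta w=-2n^{-14}$ outside $J$, and $0\le w\le n^{-12}$.

On $J$ we always have $u\ge0$. Suppose that $u_i+w_i$ vanishes for the first time at some $i\notin J$. Until then, links outside $J$ satisfy $\sin\theta\le1-\omega+n^{-12}<1$, and so remain below $\pi/2$. At the touching point, $\Delta u_i\ge2n^{-14}$ and

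$$-1+\delta\le\sin\theta_i\le1-\omega+n^{-12},$$

which implies $\cos\theta_i\ge1/n$. Therefore

$$\dot u_i=-\dot\omega(B^+-B_i)+\cos\theta_i\,(\Delta u_i-z_i)\ge-n^{-16}+n^{-1}(2n^{-14}-2\eta)>0,$$

a contradiction. Thus $u_i\ge-n^{-12}$ everywhere, and links outside $J$ stay below $\pi/2$. It follows that $d_i\ge-3n^{-6}$, and

$$\sum_i|u_i|\le\sum_i|d_i|\le d+1.\tag{14}$$

*Step 2: each slip requires a long wait.* For $j\in J$ we have $u_j=1-\cos d_j$. Step 1 gives

$$\dot\theta_j=2u_j-u_{j+1}-u_{j-1}+z_j\le d_j^2+3n^{-12}.$$

Reducing $d_j$ from $n^{-6}$ to $0$ therefore takes longer than $T=n^6/5$. If $j$ slips at time $t$, then $d_j\le n^{-6}$ throughout $[t-T,t)$. This interval lies after $t_*$, when $d_j\ge1/n$, and after the previous slip of $j$. In particular, any interval of length $T$ contains at most $k$ slips.

*Step 3: dissipation.* Define

$$Q=\sum_i\int_{\theta_i}^{\Theta_i^++2\pi p_i}(\sin\Theta_i^+-\sin v)\,dv .$$

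Each term lies between $0$ and $2|d_i|$, so $0\le Q\le\min\{6\pi n,\ 2(d+1)\}$. A slip increases $Q$ by $2\pi$. Between slips,

$$\dot Q=-\sum_iu_i\dot\theta_i-\dot\omega\sum_i(B^+-B_i)d_i=-\|\nabla u\|^2+O(n^{-14}).$$

For any interval $I$ of length at most $T$ starting at $t'$, we obtain

$$\int_I\|\nabla u\|^2dt\le Q(t')+2\pi k+1.\tag{15}$$

*Step 4: the total lag stays bounded.* We have

$$d=\sum_i\Theta_i^+-n\alpha+2\pi\sum_jp_j.\tag{16}$$

So $d$ does not increase between slips, and $d(t_*)\le3$ by Eq. (13).

Suppose $j$ slips at time $t$. By Eq. (15) and $Q\le6\pi n$, some $t'\in[t-T,t)$ has $\|\nabla u\|^2\le Cn^{-5}$. At that time $u_j\le n^{-12}$ by Step 2, so every $u_i\le Cn^{-2}$. Then $d_i\le C/n$ outside $J$, giving $d(t')\le C+3\pi k$. At most $k$ slips occur between $t'$ and $t$. Hence at all times

$$d\le Ck,\qquad\sum_i|u_i|\le Ck,\qquad Q\le Ck.\tag{17}$$

*Step 5: no link slips backwards.* Suppose link $i$ triggers $t_1$. Put $\varphi(t)=\theta_i(t)-\theta_i(t_1)$, so that $\sin\theta_i=-\cos\varphi$. Using $|\Delta B|\le2$ and $\sin\theta_{i\pm1}\ge-1$ in Eq. (7),

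$$\dot\varphi\ge-2(1-\cos\varphi)-2\omega-2\eta\ge-\varphi^2-5/R .$$

We have $\varphi>R^{-1/2}$ at $t_*$, and also at the last slip of this link if there was one. Descending from $R^{-1/2}$ to $0$ takes at least $\sqrt R/6<T$. Throughout the final interval of that length,

$$u_i\ge\delta-\frac1{2R}\ge\frac\delta2 .$$

By Eq. (17), at most $Ck/\delta<n$ links have $u>\delta/4$. Some link within distance $Ck/\delta$ of $i$ therefore has $u\le\delta/4$. The Cauchy–Schwarz inequality gives $\|\nabla u\|^2\ge c\,\delta^3/k$ throughout the interval. Equations (15) and (17) now require

$$c\,\delta^3\sqrt R/k\le Ck .$$

Since $\delta^3=C_1^3k^2/\sqrt R$, this fails for a sufficiently large absolute constant $C_1$. So $t_1$ is not reached.

**Completion of the proof of Theorem 1.** Take $A=B^+$ in Eq. (8), so that the slipping links drop out. By Eqs. (14) and (17),

$$\gamma=\sum_i(B_i-B^+)(\Theta_i^+-\alpha)+O(kR).$$

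If $\sum\Theta_i^+\le n\alpha$, this sum equals $\hat\gamma$. Otherwise Eq. (16) gives $0<\sum\Theta_i^+-n\alpha\le Ck$, and $M(\hat c)$ lies between $n\alpha$ and $\sum\Theta_i^+$. Then $|P|\le Ck$, and Eq. (11) shows that the sum differs from $\hat\gamma$ by $O(kR)$. This proves Eq. (3). Equation (16) also gives the slip count stated in Results.

Let $\hat\omega(\gamma)=\hat\sigma/K$. By Eq. (10), this function has Lipschitz constant at most $12/R^3$.

If the strain $\gamma$ is first reached with $\omega R\le2-\delta$, Eq. (3) gives $|\omega-\hat\omega|\le Ck/R^2$. Otherwise, apply Eq. (3) at an earlier time when $\omega R=2-\delta$. This gives $\hat\omega\ge(2-\delta)/R-Ck/R^2$, while both $\omega$ and $\hat\omega$ are bounded above by Eq. (9). For $\delta<2$ we have $k/R\le\delta$ and $1/n\le\delta$, so Eq. (4) follows in both cases. For $\delta\ge2$ it follows directly from Eq. (9). ∎

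**Proof of Theorem 2.** Put $V_n=R/\sqrt n$ and $\hat\tau=\sqrt n\,\hat\omega$. On regular states, Theorem 1 gives

$$|\tau-\hat\tau|\le Cn^{-1/12}k^{2/3}V_n^{-7/6}.$$

On the remaining states, both stresses are at most $3\sqrt n$ by Eq. (9). We need moment bounds for $k$ and $1/V_n$.

Cutting the ring at a maximum of $B$ produces a Dyck path, up to reflection. There are $\frac l{n-l}\binom{n-l}{n/2}$ such paths with $l$ returns. Counting the $n$ rotations and the $l$ possible cuts gives

$$\Pr(|J|=l)=\frac n{n-l}\binom{n-l}{n/2}\Big/\binom n{n/2}\le2^{1-l}.$$

The same bound holds for minima, so all moments of $k$ are bounded.

The first half of $B$ has a bounded density relative to a free random walk. A free walk leaves an interval of length $r$ with probability at least $1/2$ in each block of $Cr^2$ steps. Hence $\Pr(R\le r)\le C\exp(-cn/r^2)$, and all moments of $1/V_n$ are bounded. By the Cauchy–Schwarz inequality, uniformly in $e$,

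$$\langle(\tau-\hat\tau)^2\rangle\le Cn^{-1/6}.\tag{18}$$

It remains to bound the variance from below. If $\omega R\le1/500$, then $P=0$ and $|\sin\Theta_i(\hat c)|\le0.997$. The equality in Eq. (10) then gives $d\hat\gamma/d\omega\le13nR^2$. Whatever the admissible tilt,

$$\min\Big\{\frac1{500V_n},\ \frac e{13V_n^2}\Big\}\le\hat\tau(e)\le\frac2{V_n}.$$

For $e\ge e_0$, the event $V_n\le2$ thus implies $\hat\tau\ge c_0(e_0)>0$. The event $V_n\ge4/c_0$ implies $\hat\tau\le c_0/2$. Both events have positive limiting probability, by Donsker's theorem for bridges. So $\operatorname{Var}\hat\tau$ is bounded below, and by Eq. (18) so is $\operatorname{Var}\tau$. Dividing Eq. (18) by this bound proves the theorem. ∎

**Limit curves and Proposition 3.** The scaled predictor depends continuously on $\alpha$ and on the profile in the uniform norm. This follows from the uniform continuity of $\arcsin$, the strict monotonicity of $M$, and the first inequality in Eq. (10). Donsker's theorem and Theorem 1 therefore identify the limit curves. The moment bounds above give convergence of means and variances.

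Let $\tau_\pm(e)$ be the limit curves for tilts $\pm a$, and $\tau$ their equal mixture. Then

$$1-S_{\rm even}=\frac{\langle(\tau_+-\tau_-)^2\rangle}{4\operatorname{Var}\tau}.$$

As $e\to0$, both $\tau_\pm/e$ tend to $\cos a/U^2$, and Eq. (10) bounds them by $1/U^2$. This bound is square integrable because $U^2\ge c\,(|f_1|^2+|f_2|^2+|f_3|^2)$. As $e\to\infty$, both $\tau_\pm$ increase to $2/V$. Both limits have positive variance, so dominated convergence gives $S_{\rm even}\to1$ at both ends.

At the plateau, the angle profile is

$$\Theta^\infty=\arcsin\big[2(\beta-\min\beta)/V-1\big]$$

for either tilt. With positive probability, $\beta$ stays so close to its maximum for most of the interval that $\int\Theta^\infty>a$. On this event $P<0$ for both tilts. By Eq. (1), the two curves reach the plateau at the strains

$$\int(\beta-\min\beta)(\Theta^\infty\mp a),$$

which differ by $2a\int(\beta-\min\beta)>0$. The curves therefore differ on an interval of strains. By Fubini's theorem, $S_{\rm even}(e)<1$ on a set of positive measure. ∎

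## Data availability

All results are analytical. No simulations were run and no data were generated.
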